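\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\tT}{\widetilde T}
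\newcommand{\tchi}{\widetilde\chi}
\newcommand{\tsig}{\widetilde\sigma}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Msc}{M_{\mathrm{sc}}}

\title{The flat orbifolds that arise from depth-zero Bernstein blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bernstein block of a reductive $p$-adic group determines a
crystallographic group. For all depth-zero blocks and all blocks with a
Kim--Yu type, we determine exactly which groups occur once the directions
of the affine roots are divided out. In particular, we list the twisted
group algebras that arise from such principal-series blocks of quasi-split
groups when the affine Weyl group is trivial. We deduce that, for every
prime $p$, some special linear group in residual characteristic $p$ has a
block that is not equivalent to any depth-zero block of any connected
reductive group over any non-archimedean local field.
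\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ of residual characteristic $p$, a
connected reductive $F$-group $G$, and an inertial class
$\fs=[M,\sigma]$ for $G$. The unramified twists of the supercuspidal
representation $\sigma$ form a torsor $T_\fs$ under a complex torus. A
finite group $W_\fs$ acts on $T_\fs$, and the center of the block attached
to $\fs$ is the ring of regular functions on the \emph{Bernstein variety}
$X_\fs=T_\fs/W_\fs$. The unitary part of the orbifold $T_\fs/W_\fs$ is
compact and flat. Its orbifold fundamental group is therefore a
crystallographic group, which we denote by $\Pi_\fs$. It determines
$T_\fs$ together with the action of $W_\fs$.

We call a block \emph{tame} if it has depth zero, with $G$ and $p$
arbitrary, or if it has a type given by the construction of Kim and Yu
\cite{KY}, in the form used in \cite{AFMO2}. All blocks are tame if $G$
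splits over a tame extension and $p$ is odd and prime to the order of the
Weyl group \cite{Fi}. Extending work of Morris \cite{Mo}, Adler, Fintzen,
Mishra, and Ohara \cite{AFMO1,AFMO2} proved that a tame block is the module
category of an algebra
\begin{equation}\label{eq:hecke}
\bC[\Omega,\mu]\ltimes\cH(\Waff,q),
\end{equation}
and that the same algebra occurs in depth zero. The affine Hecke algebra
$\cH(\Waff,q)$ is one that also occurs for a unipotent type \cite{Oh}.
Less is known about the twisted group algebra $\bC[\Omega,\mu]$.
Adler, Fintzen, and Ohara \cite{AFO} found a depth-zero principal-series
block of a quasi-split group for which $\Waff$ is trivial and $\mu$ is not.
In that example $\Pi_\fs$ is the fundamental group of the Klein bottle
\cite{AP}. Our purpose is to determine what else can happen.

Call a $\bZ[x]$-module \emph{elementary} if it is isomorphic to
\[
\bZ[x]/(1+x+\dots+x^{n-1})\quad(n\ge2)
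\qquad\text{or}\qquad
\bZ[x]/(1+x^k)\quad(k\ge1).
\]
An \emph{elementary group} is a group $P\rtimes\langle x\rangle$, where $P$
is an elementary module and $x$ is regarded as an automorphism of $P$, of
order $n$, resp., $2k$. We call a group \emph{cyclotomic} if, for some
finite product $E$ of elementary groups and some $r\ge0$, it is isomorphic
to a discrete cocompact subgroup of $E\times\bR^r$ that contains $[E,E]$.

For a tame block, let $\Pi_\fs^\flat$ be the crystallographic quotient of
$\Pi_\fs$ obtained by dividing out the directions of the roots of $\Waff$
(see \S\ref{sec:group}). If $\Waff$ is trivial, then
$\Pi_\fs^\flat=\Pi_\fs$.

\begin{theorem}\label{thm:main}
The following conditions on a group $\Pi$ are equivalent.
\begin{enumerate}[(i)]
\item $\Pi\simeq\Pi_\fs^\flat$ for a tame block of some connected reductive
group over some non-archimedean local field.
\item $\Pi\simeq\Pi_\fs$ for a depth-zero principal-series block, with
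trivial $\Waff$, of some quasi-split, tamely ramified group.
\item $\Pi$ is cyclotomic.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (i). We prove that (iii) implies (ii) in
\S\ref{sec:examples}, and that (i) implies (iii) in \S\ref{sec:structure}.
In \S\ref{sec:consequences} we draw the following conclusions.
\begin{enumerate}[(a)]
\item We obtain the complete list of algebras \eqref{eq:hecke} with trivial
$\Waff$ for tame principal series of quasi-split groups, and we decide which
of them have a non-trivial cocycle.
\item Reduction to depth zero is impossible in general, even if one may
change both the group and the field. For every $F\ne\bQ_p$, the group
$\SL_{p^2}(F)$, or $\SL_8(F)$ if $p=2$, has a principal-series block whose
center is not isomorphic to the center of any depth-zero block.
\item We determine the flat manifolds that can take the place of the Klein
bottle. In dimension three, exactly nine of the ten occur.
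\item The Bernstein variety of a depth-zero block need not be stably
rational.
\end{enumerate}
In \S\ref{sec:comparison} we discuss earlier work, and what
Theorem~\ref{thm:main} leaves open.

\subsection*{Notation}
All representations are smooth and complex. We write $\cO_F$ for the ring
of integers of $F$, $\varpi$ for a uniformizer, $\ord$ for the valuation
with $\ord(\varpi)=1$, and $\breve F$ for the completed maximal unramified
extension. From now on, $q$ is the order of the residue field.

For a Levi subgroup $M$ of $G$, let $A_M$ be its maximal split central
torus, $\fa_M=X_*(A_M)\otimes\bR$, and $W(M)=N_G(M)(F)/M(F)$. We put
${}^n\sigma(m)=\sigma(n^{-1}mn)$.

For a real vector space $V$, we write $(w,y)\in\Aff(V)$ for the map
$v\mapsto wv+y$. The \emph{point group} of a subgroup of $\Aff(V)$ is its
group of linear parts. A \emph{reflection} is an isometry whose fixed-point
set is a hyperplane.

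\section{The crystallographic group of a block}\label{sec:group}

Let $\fs=[M,\sigma]$ with $\sigma$ unitary. Let $V$ be the space of
continuous homomorphisms $M(F)\to\bR$. It is dual to $\fa_M$, and we
identify the two using a Weyl-invariant inner product. For $y\in V$, put
$\chi_y(m)=e^{2\pi i\,y(m)}$. Then
\[
\Pi_\fs=\{(w,y)\in\Aff(V)\mid w\in W(M),\ {}^w\sigma\simeq\sigma\otimes\chi_y\}.
\]
The point group of $\Pi_\fs$ is $W_\fs$, the quotient of $V\otimes\bC$ by
the translations in $\Pi_\fs$ is $T_\fs$, and
$X_\fs=(V\otimes\bC)/\Pi_\fs$. Replacing $\sigma$ by $\sigma\otimes\chi_y$
amounts to moving the origin of $V$.

Suppose that $\fs$ is tame. We use the type $(K,\rho)$ of
\cite{AFMO1,AFMO2} that picks out this single block. It is a cover of a
type $(K_M,\rho_M)$ for $M$. We need the following facts from
\cite[\S\S3.10, 5]{AFMO1} and \cite[\S4]{AFMO2}; for the last one see also
\cite{Mo} and \cite[\S4]{Oh}.
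\begin{enumerate}[(H1)]
\item The group $W^\heartsuit=\Omega\ltimes\Waff$ is represented by
elements of $N_G(M)(F)$ that normalize $(K_M,\rho_M)$. It acts on an affine
space $x_0+\fa_M$ in the building, and $\Waff$ is generated by reflections.
We call their hyperplanes \emph{walls}.
\item The pairs consisting of such an element $n$ and an isomorphism
${}^n\rho_M\to\rho_M$ define a central extension $\widetilde W$ of
$W^\heartsuit$ by $\bC^\times$. Its class is the inflation of $\mu$ from
$\Omega=W^\heartsuit/\Waff$.
\item A Kim--Yu type and the depth-zero type from which it is built have
the same $\fa_M$, $W^\heartsuit$, $\Waff$, and $\widetilde W$, and they have
isomorphic Hecke algebras.
\item In depth zero, let $\mathsf M$ be the reductive quotient of the
parahoric subgroup of $M$ at its vertex $x_0$, and let $\rho_0$ be a
cuspidal constituent of $\rho_M$ on this parahoric. Let $z$ be a general
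point of a hyperplane cut out in $x_0+\fa_M$ by an affine root, and let
$\mathsf G_z$ be the reductive quotient of $G$ at $z$. The hyperplane is a
wall if and only if the Harish-Chandra induction of $\rho_0$ from
$\mathsf M$ to $\mathsf G_z$ has two constituents of different dimensions.
\end{enumerate}
Let $V^\flat\subset V$ be the subspace fixed by the point group of $\Waff$.
By the next lemma it is stable under $W_\fs$. We define $\Pi_\fs^\flat$ to
be the image of $\Pi_\fs$ in $\Aff(V^\flat)$ under orthogonal projection.

\begin{lemma}\label{lem:reduction}
Let $\fs$ be tame.
\begin{enumerate}[(a)]
\item The point group of $W^\heartsuit$ is $W_\fs$.
\item A Kim--Yu type and the associated depth-zero type give the same
groups $\Pi_\fs$ and $\Pi^\flat_\fs$.
\item If $\Pi_\fs$ contains no reflection, then $\Waff$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\subset W^\heartsuit$ be the subgroup represented in $M(F)$, and
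let $\widetilde\Lambda\subset\widetilde W$ be its preimage. The functor
$\Hom_{K_M}(\rho_M,-)$ identifies $T_\fs$ with the set of genuine
irreducible representations of $\widetilde\Lambda$. This identification
respects unramified twists and conjugation by $W^\heartsuit$. In
particular, $W^\heartsuit/\Lambda\subset W_\fs$.

In depth zero we have equality, because the depth-zero type in $\sigma$ is
unique up to $M(F)$-conjugacy \cite{MP}. In general, let $e$ be the common
dimension of the genuine irreducible representations of
$\widetilde\Lambda$. By the geometric lemma and the theory of covers, a
representation parabolically induced from a point of $T_\fs$ corresponds to
a module of dimension $e|W_\fs|$. By generic irreducibility, this is the
largest dimension of a simple module. Hence (H3) shows that $|W_\fs|$ is the
same as for the depth-zero type. This proves (a) and (b).

By (H2), the group $\Waff$ lifts to a normal subgroup of $\widetilde W$.
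Choose a genuine irreducible representation of $\widetilde\Lambda$ that is
trivial on the intersection of $\widetilde\Lambda$ with this lift. It gives
a point of $T_\fs$ fixed by $\Waff$, and the unitary part of that point is
fixed as well. Thus every reflection in $\Waff$ gives a reflection in
$\Pi_\fs$.
\end{proof}

We will recognize cyclotomic groups by means of the following lemma.

\begin{lemma}\label{lem:cyclic}
Let $\Pi\subset\Aff(U)$ be a crystallographic group with cyclic point group
$\langle\gamma\rangle$, and let $x$ act on $Q=[\Pi,\Pi]$ as $\gamma$. If $Q$
is a direct sum of elementary modules, then $\Pi$ is a cocompact subgroup
of a group $E\times\bR^r\subset\Aff(U)$, where $E$ is a product of
elementary groups and $[E,E]=Q$. The hypothesis on $Q$ holds whenever
$\gamma$ has order at most $4$.
\end{lemma}

\begin{proof}
Let $L$ be the translation lattice. Then $Q=(\gamma-1)L$ spans the
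complement $(\gamma-1)U$ of $U^\gamma$. Move the origin so that $\Pi$
contains an element $(\gamma,y)$ with $y\in U^\gamma$. Write
$Q=\bigoplus Q_j$ with $Q_j$ elementary, let $\gamma_j$ be the restriction
of $\gamma$ to $Q_j\otimes\bR$, and put $P_j=(\gamma_j-1)^{-1}Q_j\simeq Q_j$.
Then $L\subset\bigoplus P_j\oplus U^\gamma$, so we can take
$E=\prod P_j\rtimes\langle\gamma_j\rangle$ and $\bR^r=U^\gamma$.

If $\gamma$ has order $n$, then $Q$ is a module over
$\bZ[x]/(1+\dots+x^{n-1})$. For $n=2,3$, this ring is a principal ideal
domain and $Q$ is free. For $n=4$, the submodule killed by $x+1$ is some
$\bZ^a$, and the quotient is free, say of rank $b$, over $\bZ[x]/(1+x^2)$.
The extension is determined by the $a\times b$ matrix over $\bF_2$ obtained
by applying $1+x^2$ to lifts of a basis. Using $\GL_a(\bZ)\times\GL_b(\bZ)$,
we make this matrix diagonal. Then $Q$ is a sum of modules $\bZ[x]/(f)$
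with $f$ equal to $1+x$, $1+x^2$, or $(1+x)(1+x^2)$.
\end{proof}

\section{The examples}\label{sec:examples}

Fix a product $E$ of elementary groups and a discrete cocompact subgroup
$\Pi\subset E\times\bR^r$ containing $[E,E]$. The abelianization of an
elementary group is $(\bZ/n)^2$, resp., $\bZ/2\times\bZ/2k$. Let $N$ be an
even multiple of the exponent of $E^{\mathrm{ab}}$. Let $F$ be any local
field with
\[
q\equiv-1\pmod N.
\]
Let $F'/F$ be the unramified quadratic extension, with conjugation
$t\mapsto\bar t$, and let $\zeta\in F'$ be a primitive $(q^2-1)$-st root of
unity. We first realize $E$, and then cut out $\Pi$ using ramified tori.

\begin{lemma}\label{lem:blocks}
There are an unramified group $\tG$ with minimal Levi subgroup $\tT$ and
maximal torus quotient $d\colon\tG\to D$, and a character $\tchi$ of
$\tT(F)$ of finite order prime to $p$, with the following properties.
\begin{enumerate}[(a)]
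\item The torus $D$ is a product of copies of $\bG_m$, $\Res_{F'/F}\bG_m$,
and the norm-one torus of $F'/F$. We have $d(\tT(F))=D(F)$, and the $N$-th
power of any $F$-cocharacter of $D$ lifts to the center of $\tG$.
\item The rank-one subgroup attached to each relative root is $\SL_2(F)$ or
$\SL_2(F')$, and $\tchi$ is ramified on its diagonal torus.
\item Let $V_{\mathrm{ad}}$ be the space $V$ for the image of $\tT$ in the
adjoint group. The maps $(w,y)\in\Aff(V_{\mathrm{ad}})$ with $w\in W(\tT)$
such that
\[
{}^w\tchi=\tchi\cdot\chi_y\cdot(\xi\circ d)
\]
for some character $\xi=\xi_{(w,y)}$ of $D(F)$ form a group isomorphic to
$E$. The map $(w,y)\mapsto\xi_{(w,y)}$ induces an injective homomorphism on
$E^{\mathrm{ab}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking products, we may assume that $E$ is elementary. The characters
$\eta$ and $\theta$ of $F'^\times$ below are taken to be trivial on $\varpi$
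and on principal units. The map in (c) is a homomorphism because each
$\xi\circ d$ is Weyl-invariant.

For $P=\bZ[x]/(1+\dots+x^{n-1})$, take $\tG=\Res_{F'/F}\GL_n$ and $d=\det$.
Choose $\eta$ of order $n$, and put
$\tchi=1\boxtimes\eta\boxtimes\dots\boxtimes\eta^{n-1}$. Then (a) and (b)
are clear. Restricting the equation in (c) to units shows that $w$ is a
power of the standard $n$-cycle $c$. The pair $(c,0)$ satisfies the
equation with $\xi=\eta^{\pm1}$. A translation $y\in\bR^n$ with $\sum y_j=0$
satisfies it if and only if all $y_j$ are congruent modulo $\bZ$. These
translations form the module $\bZ^n/\bZ(1,\dots,1)\simeq P$, and the
corresponding $\xi$ are the unramified characters of order dividing $n$.
We obtain $n^2$ characters $\xi$ in all, which proves (c).

For $P=\bZ[x]/(1+x^k)$, take the quasi-split group $\tG=\GU_{2k}(F'/F)$.
The elements of $\tT(F)$ are
\[
(t;s)=\operatorname{diag}(t_1,\dots,t_k,s/\bar t_k,\dots,s/\bar t_1),
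\qquad t_j\in F'^\times,\ s\in F^\times,
\]
and $d(t;s)=(s,\prod t_j/\bar t_j)$. This gives (a). Since $2k$ divides
$q+1$, we can choose $\eta$ of order $2k$ and trivial on $F^\times$. Choose
$\theta$ whose restriction to $\cO_F^\times$ has order two, and put
\[
\tchi(t;s)=\prod_{j=1}^k(\theta\eta^{j-1})(t_j).
\]
We have $\theta(t\bar t)=\eta^k(t)$, as both sides are the quadratic
character on units and are trivial on $\varpi$. Hence
\[
(\theta\eta^j)(1/\bar t)=(\theta\eta^{j+k})(t).
\]
The $2k$ characters $\theta\eta^j$ are distinct on $\cO_{F'}^\times$ and
non-trivial on $\cO_F^\times$, which gives (b). Moreover,
\[
\tchi(s/\bar t_k,t_1,\dots,t_{k-1};s)
=\tchi(t;s)\cdot\theta(s)\,\eta(t_1\cdots t_k).
\]
Thus, for a signed $k$-cycle $c$ with $c^k=-1$, the pair $(c,0)$ satisfies
the equation in (c), with $\xi$ of order $2k$ on units. Any $w$ occurring in
(c) must shift all the exponents of $\eta$ by the same amount, and so is a
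power of $c$. Finally, $V_{\mathrm{ad}}=\bR^k$, with
$y(t;s)=\sum y_j(\ord t_j-\frac12\ord s)$. The character $\chi_y$ factors
through $d$ exactly when $y\in\bZ^k\simeq P$, and it then equals
$(-1)^{(\sum y_j)\ord s}$. We obtain $4k$ characters $\xi$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:torus}
There are a tamely ramified $F$-torus $R$ and a continuous surjective
homomorphism $m\colon R(F)\to\bZ$ with the following property. For each
$\delta\in D(F)$, there is an $F$-homomorphism $f_\delta\colon R\to D$ such
that
\[
f_\delta(x)\in\delta^{m(x)}D(F)^N\qquad(x\in R(F)),
\]
and whose restriction to the maximal split subtorus of $R$ is the $N$-th
power of an $F$-homomorphism.
\end{lemma}

\begin{proof}
Let $K_0/F'$ be unramified of degree $N$. Let $K_1=F(\varpi_1)$ and
$K_2=F'(\varpi_2)$, where $\varpi_1^N=-\varpi$ and
$\varpi_2^N=-\zeta\varpi$. Define $R$ by
\[
R(F)=\{(x_0,x_1,x_2)\in K_0^\times\times K_1^\times\times K_2^\times\mid
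N_{K_0/F'}(x_0)\,N_{K_1/F}(x_1)=N_{K_2/F'}(x_2)\}.
\]
This group is connected because the kernel of $N_{K_0/F'}$ is. Put
$u=N_{K_0/F'}(x_0)$, $v=N_{K_1/F}(x_1)$, and $m=\ord v$. The three norm
groups are
\[
\varpi^{N\bZ}\cO_{F'}^\times,\qquad
\varpi^{\bZ}(\cO_F^\times)^N,\qquad
(\zeta\varpi)^{\bZ}(\cO_{F'}^\times)^N .
\]
It follows that $m$ is surjective, that $v\in\varpi^m(F^\times)^N$, and that
$u\in\zeta^m(F'^\times)^N$. The maximal split subtorus consists of the
triples of scalars $(t_0,t_1,t_0t_1)$, on which $u=t_0^N$ and $v=t_1^N$.

By Lemma~\ref{lem:blocks}(a), we can write
$\delta\in\lambda(\varpi)\lambda'(\zeta)D(F)^N$ for $F$-homomorphisms
$\lambda\colon\bG_m\to D$ and $\lambda'\colon\Res_{F'/F}\bG_m\to D$. Take
$f_\delta=\lambda(v)\lambda'(u)$.
\end{proof}

\begin{proposition}\label{prop:realization}
Some quasi-split, tamely ramified $F$-group has a depth-zero
principal-series block with $\Pi_\fs\simeq\Pi$ and trivial $\Waff$.
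\end{proposition}

\begin{proof}
Put $B=\Pi/[E,E]\subset E^{\mathrm{ab}}\times\bR^r$, and choose coordinates
such that $B\cap\bR^r=\bZ^r$. Then $B/\bZ^r$ is the graph of a homomorphism
from a subgroup $B_1\subset E^{\mathrm{ab}}$ to $(\bR/\bZ)^r$. Extend its
components to characters $\tau_1,\dots,\tau_r$ of $E^{\mathrm{ab}}$, and
choose characters $\tau_{r+1},\dots,\tau_t$ with common kernel $B_1$. With
the convention that $u_l=0$ for $l>r$, we have
\begin{equation}\label{eq:B}
B=\{(b,u)\in E^{\mathrm{ab}}\times\bR^r\mid
\tau_l(b)=e^{2\pi iu_l}\text{ for }1\le l\le t\}.
\end{equation}
Since $b\mapsto\xi_b$ is injective, there are $\delta_l\in D(F)$ with
$\tau_l(b)=\xi_b(\delta_l)$ for all $b$.

Let $S=R^t$, let $m_l$ denote $m$ on the $l$-th factor, and let
$f=\prod f_{\delta_l}\colon S\to D$. The group $G'=\tG\times_DS$ is
connected, reductive, quasi-split, and tamely ramified, with minimal Levi
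subgroup $T'=\tT\times_DS$. Let $A$ be the largest split subtorus of $S$ on
whose $F$-points $m_1,\dots,m_r$ vanish. By Lemmas~\ref{lem:blocks}(a)
and~\ref{lem:torus}, the map $f|_A$ lifts to a homomorphism $z$ from $A$ to
the center of $\tG$. Embed $A$ in the center of $G'$ by $a\mapsto(z(a),a)$,
and put
\[
G=G'/A,\qquad T=T'/A.
\]
Then $T(F)=T'(F)/A(F)$, and the space $V$ for $T$ is
$V_{\mathrm{ad}}\oplus\bR m_1\oplus\dots\oplus\bR m_r$.

Extend $(\tchi\circ z)^{-1}$ from $A(F)$ to a character $\psi$ of $S(F)$ of
finite order prime to $p$. Then $\tchi\boxtimes\psi$ descends to a character
$\chi$ of $T(F)$. It has depth zero because its order is prime to $p$. Let
$\fs=[T,\chi]$.

For $(y,u)\in V_{\mathrm{ad}}\oplus\bR^r$, consider the equation
${}^w\chi=\chi\cdot\chi_{(y,u)}$. Its restriction to the kernel of
$T'(F)\to S(F)$ says that $(w,y)\in E$. Assume this, and let $b$ be the image
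of $(w,y)$ in $E^{\mathrm{ab}}$. Since $T'(F)\to S(F)$ is surjective, the
equation becomes
\[
\xi_b(f(x))=e^{2\pi i\sum u_lm_l(x)}\qquad(x\in S(F)).
\]
As $\xi_b^N=1$, the left-hand side equals $\prod_l\tau_l(b)^{m_l(x)}$.
Comparing with \eqref{eq:B}, we obtain $\Pi_\fs=\Pi$.

A principal-series representation of a finite $\SL_2$ induced from a
non-trivial character is irreducible or has two constituents of the same
dimension. The same then holds for the groups $\mathsf G_z$ in (H4). So
$\Waff$ is trivial by Lemma~\ref{lem:blocks}(b).
\end{proof}

\section{Structure of the crystallographic group in depth zero}
\label{sec:structure}

We begin with a reduction to simple factors that is valid for every block.
Write the simply connected cover of the derived group of $G$ as a product
$\prod G_i$ of $F$-simple groups, and let $\Msc=\prod M_i$ be the preimage
of $M$. We have $W(M)=\prod W(M_i)$ and $V=V_0\oplus\bigoplus_{i\ge1}V_i$.
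Here $V_0$ comes from $G$, and $V_i$ comes from the image of $M$ in the
adjoint group of $G_i$.

Choose a group $\tG_i$ with derived group $G_i$ whose center is an induced
torus, and let $\tM_i$ be its Levi subgroup corresponding to $M_i$. Then
$\tG_i(F)$ surjects onto the $F$-points of its adjoint group. The
restriction of $\sigma$ to $\Msc(F)$ is semisimple of finite length, and the
same holds for restriction from $\tM_i(F)$ to $M_i(F)$ \cite{Si}. Choose a
constituent $\boxtimes\,\sigma_i$ of $\sigma|_{\Msc(F)}$ and irreducible
representations $\tsig_i$ of $\tM_i(F)$ containing $\sigma_i$.

Let $\Pi_i\subset\Aff(V_i)$ consist of those $(w,y)$ such that $w$ lies in
the image of $W_\fs$ in $W(M_i)$ and
\begin{equation}\label{eq:Pii}
{}^w\tsig_i\simeq\tsig_i\otimes\chi_y\eta
\quad\text{for some character $\eta$ of $\tM_i(F)/M_i(F)$.}
\end{equation}
Such characters $\eta$ are $W(M_i)$-invariant, so $\Pi_i$ is a group.
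Condition \eqref{eq:Pii} says that ${}^w\tsig_i$ and $\tsig_i\otimes\chi_y$
have a common constituent on $M_i(F)$. Hence $\Pi_i$ is crystallographic.

\begin{lemma}\label{lem:commutators}
The image of $\Pi_\fs$ in $\Aff(V_i)$ is contained in $\Pi_i$. Every element
of $[\Pi_i,\Pi_i]$ satisfies \eqref{eq:Pii} with $\eta=1$ and, when extended
by the identity on the other summands of $V$, lies in $\Pi_\fs$.
\end{lemma}

\begin{proof}
Let $(w,y)\in\Pi_\fs$, with components $(w_i,y_i)$. By Clifford theory,
${}^{w_i}\sigma_i$ and $\sigma_i\otimes\chi_{y_i}$ are conjugate under
$M(F)$, hence under $\tM_i(F)$. This proves the first claim.

Consider the quadruples $(n,y,\eta,A)$, where $n\in N_{G_i}(M_i)(F)$
represents an element of the image of $W_\fs$, and $A$ is an invertible
operator with
\[
A\,\tsig_i(n^{-1}mn)\,A^{-1}=(\chi_y\eta)(m)\,\tsig_i(m)
\qquad(m\in\tM_i(F)).
\]
They form a group $\mathcal P$ under
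\[
(n,y,\eta,A)(n',y',\eta',A')=(nn',\,y+ny',\,\eta\eta',\,AA'),
\]
and $\mathcal P$ surjects onto $\Pi_i$. Elements of
$[\mathcal P,\mathcal P]$ have $\eta=1$.

The group $\tM_i(F)$ acts by conjugation on $\End_{M_i(F)}(\tsig_i)$ through
a finite abelian quotient. By Schur's lemma, each eigenspace is a line
$\bC A_\eta$ with $(1,0,\eta,A_\eta)\in\mathcal P$. Conjugation in
$\mathcal P$ preserves each of these lines. Therefore, if
$(n,y,1,A)\in[\mathcal P,\mathcal P]$, then $A$ commutes with
$\End_{M_i(F)}(\tsig_i)$. Let $A$ act on $\tsig=\boxtimes_j\tsig_j$ through
the $i$-th factor. It then preserves every $\Msc(F)$-stable subspace.

Let $\mathbf M$ be the fiber product of $M(F)$ and $\prod\tM_j(F)$ over the
$F$-points of the adjoint group of $G$. It surjects onto $M(F)$, and it
contains $\Msc(F)$ as a normal subgroup with abelian quotient. This quotient
has an eigenvector in the non-zero, finite-dimensional space
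$\Hom_{\Msc(F)}(\sigma,\tsig)$. Thus we have an $\mathbf M$-embedding
$\sigma\otimes\psi\hookrightarrow\tsig$ for some character $\psi$ of
$\mathbf M/\Msc(F)$. The operator $A$ preserves the image, so
${}^n(\sigma\otimes\psi)\simeq\sigma\otimes\psi\chi_y$. Since
${}^n\psi=\psi$, we conclude that ${}^n\sigma\simeq\sigma\otimes\chi_y$.
\end{proof}

For the rest of this section, $\fs$ has depth zero. A reflection in $W(M)$
lies in a single factor $W(M_i)$, so
$V^\flat=V_0\oplus\bigoplus V_i^\flat$ with $V_i^\flat\subset V_i$. Let
$\Gamma_i$ be the image of $W_\fs$ in $\GL(V_i^\flat)$. Write
$G_i=\Res_{F_i/F}H_i$ with $H_i$ absolutely simple.

\begin{proposition}\label{prop:pointgroup}
For each $i$, at least one of the following holds.
\begin{enumerate}[(1)]
\item $\Gamma_i$ is cyclic of order at most $4$.
\item $\Gamma_i$ is cyclic, and $H_i$ is an inner form of $\SL_n$ or a
special unitary group for the unramified quadratic extension of $F_i$.
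\item $V_i^\flat$ is the $\Gamma_i$-stable orthogonal sum of a subspace
$V'$, on which $\Gamma_i$ acts through a group of order at most $2$, and at
most two lines $\bR\beta$. For each such line, $\chi_\beta=1$, and there is
a central element $z_\beta$ of $M_i(F)$ such that $\beta(z_\beta)=2$, every
$y\perp\beta$ vanishes on $z_\beta$, and $W_\fs$ sends $z_\beta$ to
$z_\beta^{\pm1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a maximal $\breve F$-split torus $S$ of $M$, defined over $F$, whose
apartment contains $x_0$. Let $\Phi$ be the root system of $G$ with respect
to $S$ over $\breve F$, and let $\breve W$ be its Weyl group. The reduction
of $S$ is a maximal torus of $\mathsf M$, and of $\mathsf G_z$ for each
$z\in x_0+\fa_M$. The geometric conjugacy class attached to $\rho_0$
\cite[\S\S5, 6]{DL} is an orbit, under the Weyl group of $\mathsf M$, of
homomorphisms $\theta\colon X_*(S)\to\bQ/\bZ$. Fix one such $\theta$, and put
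\[
\Phi_\theta=\{\alpha\in\Phi\mid\theta(\alpha^\vee)=0\}.
\]

First, we show that every $\alpha\in\Phi_\theta$ vanishes on $V^\flat$. This
is essentially contained in \cite[Theorem~4.4.1]{Oh}, and we recall the
reason. We may assume that $\alpha$ is non-zero on $\fa_M$. An affine root
with gradient $\alpha$ cuts out a hyperplane in $x_0+\fa_M$; let $z$ be a
general point of it. Then $\mathsf M$ is a maximal proper split Levi
subgroup of $\mathsf G_z$. Pass to a regular embedding of $\mathsf G_z$,
which does not change the $p$-parts of character degrees. In the dual group,
the centralizer $\mathsf C$ of the semisimple element attached to $\theta$
has $\alpha^\vee$ as a root. So it meets the dual of $\mathsf M$ in a proper
split Levi subgroup of $\mathsf C$. Jordan decomposition preserves ratios of
degrees and commutes with Harish-Chandra induction \cite[\S4.7]{GM}. It
therefore takes the series of $\rho_0$ to a unipotent Harish-Chandra series
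of $\mathsf C$ of relative rank one. Such a series has two members, and the
ratio of their degrees is a non-trivial power of $q$ \cite[Chapter~8]{Lu}.
By (H4), our hyperplane is a wall, as required.

Second, we show that every $w\in W_\fs$ is induced on $\fa_M$ by an element
of $\breve W$ that fixes $\theta$. By Lemma~\ref{lem:reduction}(a), we can
represent $w$ by an element $n$ that preserves $x_0+\fa_M$ and $\rho_M$.
After multiplication by an element of $K_M$, it preserves $\rho_0$. Now
multiply $n$ by an element of the parahoric subgroup of $M(\breve F)$ at
$x_0$ so that it normalizes $S$. The result preserves the orbit of
$\theta$, and a further correction by the Weyl group of $\mathsf M$ makes it
fix $\theta$. None of these changes affects the action on $\fa_M$.

Frobenius permutes transitively the irreducible components of $\Phi$ that
belong to $G_i$. Let $\Phi'$ be one of them. It is the root system of $H_i$
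over $\breve F_i$, and projection to its span identifies $V_i$ with the
corresponding space for $H_i$ over $F_i$. Let $W'_\theta$ be the stabilizer
in $W(\Phi')$ of the restriction of $\theta$ to the coroot lattice of
$\Phi'$. Let $W'_0$ be the subgroup generated by the reflections in
$\Phi'\cap\Phi_\theta$. By the two preceding paragraphs, $\Gamma_i$ is
induced by elements of $W'_\theta$, and $W'_0$ fixes $V_i^\flat$ pointwise.

If $\Phi'$ has type $BC_n$, then $W'_\theta$ is the stabilizer of a point of
$(\bQ/\bZ)^n$ in the group of signed permutations. This equals $W'_0$, so
$\Gamma_i$ is trivial. If $\Phi'$ is reduced, then moving $\theta$ into a
closed alcove gives the standard decomposition $W'_\theta=W'_0\rtimes C$
(see \cite{Bo}). Here $C$ is a subgroup of the group of linear parts of the
stabilizer of the alcove in the extended affine Weyl group. The latter group
is cyclic of order at most $4$, except in type $A_{n-1}$ with $n\ge5$, where
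it is cyclic, and in type $D_n$ with $n\ge4$ even, where it is
$(\bZ/2)^2$. In these two cases $H_i$ splits over $\breve F_i$. Hence (1) or
(2) holds if $\Gamma_i$ is cyclic.

Otherwise $\Phi'$ has type $D_n$, and $C=(\bZ/2)^2$ preserves $V_i^\flat$
and maps isomorphically to $\Gamma_i$. In standard coordinates, $C$ is
generated by the element $\gamma_1$ that changes the signs of $e_1$ and
$e_n$, and the element $\gamma_2\colon e_j\mapsto-e_{n+1-j}$. The
$(-1)$-eigenspace of $\gamma_1$ is spanned by the roots $e_1\pm e_n$, on
which $\gamma_2$ has different eigenvalues. Thus $V_i^\flat$ is the sum of
its $\gamma_1$-fixed part $V'$ and of the lines spanned by some of the roots
$e_1\pm e_n$.

If a root $\alpha$ spans such a line, then $\alpha^\vee$ is a cocharacter of
the split center of our Levi subgroup of $H_i$. So $\alpha$ is Galois-fixed
and orthogonal to the coroots of that Levi subgroup. It therefore extends to
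an $F_i$-rational character of the image of the Levi subgroup in the adjoint
group. We obtain (3) with $\beta=\ord_{F_i}\circ\,\alpha$ and
$z_\beta=\alpha^\vee(\varpi_{F_i})$, where $\ord_{F_i}$ is the normalized
valuation of $F_i$.
\end{proof}

Let $\Pi_i^\flat$ be the image of $\Pi_i$ in $\Aff(V_i^\flat)$. It is a
crystallographic group with point group $\Gamma_i$. Put
$Q_i=[\Pi_i^\flat,\Pi_i^\flat]$. Since $\Gamma_i$ is abelian, $Q_i$ consists
of translations. By Lemma~\ref{lem:commutators},
\begin{equation}\label{eq:Qi}
Q_i\subset\Pi_\fs^\flat .
\end{equation}

\begin{lemma}\label{lem:typeA}
In case (2), let $\gamma$ generate $\Gamma_i$. Then $Q_i$ is a direct sum of
elementary modules for $x=\gamma$.
\end{lemma}

\begin{proof}
The module $(x-1)\cdot\bZ[x]/(x^a\mp1)$ is zero or elementary. So it
suffices to show that $Q_i=(\gamma-1)L$ for a lattice $L$ with a basis that
$\gamma$ permutes up to sign. We work with $H_i$ over $F_i$, and normalize
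$\ord$ and $\varpi$ accordingly.

Suppose that $H_i=\SL_m(\mathcal D)$ for a division algebra $\mathcal D$.
Take $\tG_i(F)=\GL_m(\mathcal D)$, and write
$\tsig_i=\pi_1\boxtimes\dots\boxtimes\pi_k$. Valuations of reduced norms
identify $V_i$ with a complement to the invariant line in $\bR^k$. Let
$L_j=\{t\in\bR\mid\pi_j\otimes\chi_t\simeq\pi_j\}$. By \eqref{eq:Pii}, the
group $L_j$ depends only on the $W_\fs$-orbit of $j$.

The reflections in $W(M_i)$ are transpositions. Let $\mathcal J$ be the set
of orbits of $\Waff$ on $\{1,\dots,k\}$. Summing coordinates over each orbit
identifies $V_i^\flat$ with a complement to an invariant line in
$\bR^{\mathcal J}$. Let $L\subset\bR^{\mathcal J}$ be the image of
$\bigoplus L_j$. It has a basis permuted by $\gamma$. The $V_i$-component of
an element of $\bigoplus L_j$ lies in $\Pi_i$, so $(\gamma-1)L\subset Q_i$.

Conversely, let $(w,y)\in[\Pi_i,\Pi_i]$. Then $w$ preserves each member of
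$\mathcal J$, and \eqref{eq:Pii} holds with $\eta=1$. So the sum of the
coordinates of $y$ over the cycle of $w$ through $j$ lies in $L_j$. Hence
$Q_i\subset L\cap(\gamma-1)\bR^{\mathcal J}=(\gamma-1)L$.

Now suppose that $H_i$ is a special unitary group for the unramified
quadratic extension $F_i'/F_i$. Take for $\tG_i$ the group of unitary
similitudes, with multiplier $s$. Then
\[
\tM_i(F)=\prod_{j=1}^k\GL_{n_j}(F_i')\times\GU_{n_0},
\qquad
\tsig_i=\pi_1\boxtimes\dots\boxtimes\pi_k\boxtimes\pi_0,
\]
where $\GU_0=F_i^\times$. The homomorphisms
$\frac1{n_j}\ord\det g_j-\frac12\ord s$ form a basis of $V_i$, which
$W(M_i)$ permutes up to sign. Let $z_j\in M_i(F)$ be the scalar $\varpi$ in
the $j$-th factor. Move the origin so that all $z_j$ act trivially in
$\tsig_i$. Evaluating the central characters in \eqref{eq:Pii} at the $z_j$
shows that $y\in\bZ^k$ for all $(w,y)\in\Pi_i$.

The restriction of $\pi_j$ to $\SL_{n_j}(F_i')$ has depth zero for $j\ge1$.
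Hence a twist of $\pi_j$ has depth zero, and $\pi_j$ is induced from
$F_i'^\times\GL_{n_j}(\cO_{F_i'})$. It is therefore fixed by the unramified
characters of order dividing $n_j$, so $\bZ^k\subset\Pi_i$. Consequently,
$\Pi_i^\flat=L\rtimes\Gamma_i$, where $L$ is the projection of $\bZ^k$ to
$V_i^\flat$. The space $V_i^\flat$ is cut out by equations of the form
$y_j=0$ and $y_j=\pm y_l$. So the non-zero projections of the basis vectors,
taken up to sign, form a basis of $L$, and $\gamma$ permutes this basis up
to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:realization} and
Lemma~\ref{lem:reduction}(b), it remains to show that $\Pi_\fs^\flat$ is
cyclotomic when $\fs$ has depth zero. By Lemma~\ref{lem:commutators}, we
have $\Pi_\fs^\flat\subset V_0\times\prod\Pi_i^\flat$. So it suffices to
embed each $\Pi_i^\flat$ cocompactly in a group
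$E_i\times\bR^{r_i}\subset\Aff(V_i^\flat)$, where $E_i$ is a product of
elementary groups and $[E_i,E_i]\subset\Pi_\fs^\flat$. In cases (1) and (2),
this follows from \eqref{eq:Qi} and Lemmas~\ref{lem:cyclic}
and~\ref{lem:typeA}.

In case (3), move the origin so that each $z_\beta$ acts trivially in
$\tsig_i$. Evaluating the central characters in \eqref{eq:Pii} at $z_\beta$
shows that $\Pi_i^\flat$ acts on $\bR\beta$ through the elementary group
$\frac12\bZ\beta\rtimes\{\pm1\}$. The commutator subgroup of this group is
$\bZ\beta$, which lies in $\Pi_\fs^\flat$ because $\chi_\beta=1$. Let $\Pi'$
be the image of $\Pi_i^\flat$ in $\Aff(V')$. Each element of $[\Pi',\Pi']$
is the $V'$-component of an element of $Q_i$, and the other components of
that element lie in the groups $\bZ\beta$. By \eqref{eq:Qi}, we obtain
$[\Pi',\Pi']\subset\Pi_\fs^\flat$. We conclude by applying
Lemma~\ref{lem:cyclic} to $\Pi'$.
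\end{proof}

\section{Consequences}\label{sec:consequences}

Let $\Pi\subset\Aff(V)$ be a crystallographic group with translation lattice
$L$ and point group $\Gamma$. The group $\Gamma$ acts on the torus
$(V\otimes\bC)/L$, possibly with translations. Let $\cH_\Pi$ be the crossed
product of the ring of regular functions on this torus with $\Gamma$. It is
a twisted group algebra of $\Hom(L,\bZ)\rtimes\Gamma$.

\begin{corollary}\label{cor:algebras}
The Hecke algebras of tame principal-series blocks of quasi-split groups
with trivial $\Waff$ are exactly the algebras $\cH_\Pi$ with $\Pi$
cyclotomic. The class of $\mu$ is trivial if and only if $\Pi$ splits over
its translation lattice.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and (H3), for the first claim we only need to see
that $\bC[\Omega,\mu]\simeq\cH_{\Pi_\fs}$ in depth zero; compare
\cite[Theorem~2.7]{So}. Since $M$ is a torus, $\bC[\Lambda,\mu]$ is the ring
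of functions on $T_\fs$. Representatives of $W_\fs$ in the parahoric
subgroup at a special vertex give a complement to $\Lambda$ in $\Omega$. On
this complement $\mu$ is trivial, because a cuspidal character of a Levi
subgroup of a finite reductive group extends to its stabilizer
\cite{Lu,Ge}. This gives the isomorphism.

A twisted group algebra has trivial class exactly when it has a
one-dimensional module. For $\cH_\Pi$, this means that $\Gamma$ fixes a
point of the torus, that is, that $\Pi$ splits.
\end{proof}

\begin{theorem}\label{thm:wild}
Let $F\neq\bQ_p$ be a non-archimedean local field of residual characteristic
$p$. Put $n=p^k$, where $k=2$ if $p$ is odd and $k=3$ if $p=2$. Then
$\SL_n(F)$ has a principal-series block whose center is not isomorphic, as a
$\bC$-algebra, to the center of any tame block of any connected reductive
group over any non-archimedean local field. In particular, this block is not
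$\bC$-linearly equivalent to any depth-zero block.
\end{theorem}

\begin{proof}
As $F\ne\bQ_p$, there is a group $\Gamma\simeq\bF_p^k$ of characters of
$F^\times/\varpi^\bZ$. Let $\chi$ be the restriction of
$\boxtimes_{\eta\in\Gamma}\,\eta$ to the diagonal torus $T$ of $\SL_n$, and
let $\fs=[T,\chi]$. The first computation in the proof of
Lemma~\ref{lem:blocks} gives
\[
\Pi_\fs=J\rtimes\Gamma,
\]
where $J$ is the group of functions $\Gamma\to\bZ$ modulo constants, with
$\Gamma$ acting by translation of the argument.

We claim that $\Pi_\fs$ is not cyclotomic. Suppose that
$[E,E]\subset\Pi_\fs\subset E\times\bR^r$ as in the definition. Then
$[E,E]\subset J$, and $\Gamma$ acts on each elementary summand of $[E,E]$
through a cyclic quotient. Hence
\begin{equation}\label{eq:wild}
(\gamma-1)J\subset[E,E]\subset\sum_\Delta J^\Delta\qquad(\gamma\in\Gamma),
\end{equation}
where $\Delta$ runs over the subgroups of index $p$. Since
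$\Hom(\Delta,\bZ)=0$, the elements of $J^\Delta$ are represented by
$\Delta$-invariant functions. Modulo $p$, these are polynomials of degree at
most $p-1$ on $\bF_p^k$. Now let $\gamma$ be the first basis vector, and
apply $\gamma-1$ to the characteristic function of $0$. Modulo $p$, we
obtain
\[
\bigl(x_1^{p-1}-(x_1-1)^{p-1}\bigr)\prod_{l=2}^k(1-x_l^{p-1}).
\]
This polynomial has degree less than $p$ in each variable, and total degree
$k(p-1)-1>p-1$. This contradicts \eqref{eq:wild} and proves the claim.

For any inertial class $\fs'$, let $R_{\fs'}$ be the normal subgroup of
$\Pi_{\fs'}$ generated by its reflections. By the
Chevalley--Shephard--Todd theorem, the smooth locus of $X_{\fs'}$ is
$U/\Pi_{\fs'}$, where $U$ is the set of points of the complexified affine
space whose stabilizer is generated by reflections. The complement of $U$
has complex codimension at least two, so $U$ is simply connected. By
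\cite{Ar}, the smooth locus has fundamental group $\Pi_{\fs'}/R_{\fs'}$.

For $1\ne\gamma\in\Gamma$, the rank of $\gamma-1$ is $n-n/p>1$. Thus $R_\fs$
is trivial. Suppose that $X_{\fs'}\simeq X_\fs$ with $\fs'$ tame. Then
$\Pi_{\fs'}/R_{\fs'}\simeq\Pi_\fs$, and the crystallographic groups
$\Pi_{\fs'}$ and $\Pi_\fs$ have the same dimension. So $R_{\fs'}$ is a finite
normal subgroup of $\Pi_{\fs'}$, and hence is trivial. By
Lemma~\ref{lem:reduction}(c), we get
$\Pi_\fs\simeq\Pi_{\fs'}=\Pi_{\fs'}^\flat$. This contradicts
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:manifolds}
A closed flat manifold $Y$ is affinely equivalent to $V/\Pi_\fs$ for a tame
block with $W_\fs$ acting freely on $T_\fs$ if and only if $\pi_1(Y)$ is
cyclotomic. This holds if $Y$ has cyclic holonomy of order at most $4$, or
is of diagonal type. In dimension three, it fails only for the manifold with
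holonomy $\bZ/6$.
\end{corollary}

\begin{proof}
The action is free exactly when $\Pi_\fs$ is torsion-free, and then $\Waff$
is trivial by Lemma~\ref{lem:reduction}(c). So the first claim follows from
Theorem~\ref{thm:main} and Bieberbach's theorem. Lemma~\ref{lem:cyclic}
covers cyclic holonomy of order at most $4$. Diagonal type means that
$\bZ^d\subset\pi_1(Y)\subset(\frac12\bZ\rtimes\{\pm1\})^d$, and such a group
is cyclotomic by definition.

In dimension three, this leaves three manifolds with holonomy $(\bZ/2)^2$,
which are of diagonal type \cite{RS}, and one whose holonomy is generated by
an element with eigenvalues $1$ and $e^{\pm\pi i/3}$. The only elementary
module of rank at most three on which a power of $x$ has the eigenvalue
$e^{\pi i/3}$ is $\bZ[x]/(1+x^3)$. That power also has the eigenvalue $-1$,
so the last manifold does not occur.
\end{proof}

\begin{corollary}\label{cor:irrational}
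Some quasi-split group has a depth-zero principal-series block whose
Bernstein variety has dimension $8$ and is not stably rational.
\end{corollary}

\begin{proof}
Let $\Gamma=U=\bF_2^3$. Choose a basis $\varphi_j\otimes u_j$
$(1\le j\le8)$ of the trace-zero maps in $\Hom(\Gamma,U)$ that consists of
maps of rank one. Let $\Gamma$ act on the $j$-th coordinate of $\bZ^8$ by
$(-1)^{\varphi_j}$, and trivially on $U$. Define $\Lambda_0$ by the exact
sequence
\[
0\longrightarrow\Lambda_0\longrightarrow\bZ^8
\xrightarrow{\ e_j\mapsto u_j\ }U\longrightarrow0 .
\]
The dual lattice $L$ of $\Lambda_0$ lies between $\bZ^8$ and
$\frac12\bZ^8$, so $L\rtimes\Gamma$ is cyclotomic. The corresponding
Bernstein variety has function field $\bC(\Lambda_0)^\Gamma$.

The image of $H^1(\Gamma,\bZ^8)$ in $H^1(\Gamma,U)=\Hom(\Gamma,U)$ is the
space of trace-zero maps. The identity has trace one, so it gives a non-zero
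class in $H^2(\Gamma,\Lambda_0)$. This class vanishes on every proper
subgroup of $\Gamma$, since on such a subgroup the identity agrees with a
trace-zero map. By \cite[Theorem~12]{Sa}, the classes in
$H^2(\Gamma,\Lambda_0)$ that vanish on all bicyclic subgroups embed in the
unramified Brauer group of $\bC(\Lambda_0)^\Gamma$. That group is trivial
for a stably rational field.
\end{proof}

\section{Comparison with earlier results}\label{sec:comparison}

We comment on three groups of earlier results, and then on the limits of
Theorem~\ref{thm:main}.

First, the block studied in \cite{AFO} comes from an example that Roche
\cite{Ro} and Goldberg--Roche \cite{GR} attribute to Kutzko. In our terms it
has $E=\bZ\rtimes\{\pm1\}$ and $r=1$. The torus of Lemma~\ref{lem:torus} is
modeled on the two ramified extensions in that example. The characters in
Lemma~\ref{lem:blocks} are of a kind familiar from the study of $R$-groups
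\cite{Ke}. Encoding the cocycle of a principal-series block in the action on
$T_\fs$ is due to Solleveld \cite{So}, as explained in \cite[\S4]{AFO}.
Aubert and Plymen \cite{AP} found the Klein bottle, and asked whether
non-trivial cocycles accompany non-orientable components in other examples.
By Corollaries~\ref{cor:algebras} and~\ref{cor:manifolds}, they do so in
infinitely many. They also accompany orientable components, such as the
Hantzsche--Wendt manifold.

Second, our proof that (i) implies (iii) rests on \cite{AFMO1,AFMO2}, and on
Ohara's description of the walls \cite{Oh}. The operators $A_\eta$ of
Lemma~\ref{lem:commutators} are the ones used for inner forms of $\SL_n$ in
\cite{HS,ABPS}. The obstruction in Corollary~\ref{cor:irrational} is that of
Bogomolov and Saltman. Irrational multiplicative invariant fields for
$(\bZ/2)^3$ were already known \cite{HKY}; our contribution is to realize
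one by a Bernstein block.

Third, Theorem~\ref{thm:wild} is consistent with the reduction to depth zero
in \cite{AFMO2}, since $p$ divides the order of the Weyl group. The
preprints \cite{Types,Hecke} announce types with Hecke algebras of the shape
\eqref{eq:hecke} beyond the tame setting. Theorem~\ref{thm:wild} shows that
the algebras of arbitrary blocks cannot all come from depth-zero blocks of
connected groups, even up to Morita equivalence.

Finally, Theorem~\ref{thm:main} classifies orbifolds, and we have turned it
into a list of algebras only in the setting of
Corollary~\ref{cor:algebras}. For other blocks with trivial $\Waff$, the
cocycle $\mu$ also carries a Brauer class on the orbifold, which is studied
for supercuspidal blocks in \cite{AO}. We have not determined which of these
classes occur, nor which affine Hecke algebras can accompany a given group
$\Pi_\fs^\flat$.

\begin{thebibliography}{AFMO2}

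\bibitem[AO]{AO} N.~Abe and K.~Ohara, \emph{Supercuspidal blocks and the
local Langlands correspondence}, arXiv:2610.27924.

\bibitem[AFMO1]{AFMO1} J.~D. Adler, J.~Fintzen, M.~Mishra, and K.~Ohara,
\emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

\bibitem[AFMO2]{AFMO2} J.~D. Adler, J.~Fintzen, M.~Mishra, and K.~Ohara,
\emph{Reduction to depth zero for tame $p$-adic groups via Hecke algebra
isomorphisms}, arXiv:2408.07805.

\bibitem[AFO]{AFO} J.~D. Adler, J.~Fintzen, and K.~Ohara, \emph{A depth-zero
principal-series block whose Hecke algebra has a non-trivial two-cocycle},
arXiv:2510.07391.

\bibitem[Ar]{Ar} M.~A. Armstrong, \emph{The fundamental group of the orbit
space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968).

\bibitem[ABPS]{ABPS} A.-M. Aubert, P.~Baum, R.~Plymen, and M.~Solleveld,
\emph{Hecke algebras for inner forms of $p$-adic special linear groups},
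arXiv:1406.6861.

\bibitem[AP]{AP} A.-M. Aubert and R.~Plymen, \emph{A twisted Hecke algebra,
then and now, and a Klein bottle of tempered representations},
arXiv:2603.03027.

\bibitem[Bo]{Bo} C.~Bonnaf\'e, \emph{Quasi-isolated elements in reductive
groups}, Comm. Algebra \textbf{33} (2005).

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of
reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[Fi]{Fi} J.~Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of
Math. \textbf{193} (2021).

\bibitem[Ge]{Ge} M.~Geck, \emph{A note on Harish-Chandra induction},
Manuscripta Math. \textbf{80} (1993).

\bibitem[GM]{GM} M.~Geck and G.~Malle, \emph{The character theory of finite
groups of Lie type}, Cambridge University Press, 2020.

\bibitem[GR]{GR} D.~Goldberg and A.~Roche, \emph{Hecke algebras and
$\SL_n$-types}, Proc. London Math. Soc. \textbf{90} (2005).

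\bibitem[HS]{HS} K.~Hiraga and H.~Saito, \emph{On $L$-packets for inner
forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem[HKY]{HKY} A.~Hoshi, M.~Kang, and A.~Yamasaki, \emph{Multiplicative
invariant fields of dimension $\le6$}, arXiv:1609.04142.

\bibitem[Ke]{Ke} C.~D. Keys, \emph{$L$-indistinguishability and $R$-groups
for quasi-split groups: unitary groups in even dimension}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{20} (1987).

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types},
Progr. Math. \textbf{323}, Birkh\"auser, 2017.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Characters of reductive groups over a
finite field}, Ann. of Math. Studies \textbf{107}, 1984.

\bibitem[Mo]{Mo} L.~Morris, \emph{Tamely ramified intertwining algebras},
Invent. Math. \textbf{114} (1993).

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

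\bibitem[Oh]{Oh} K.~Ohara, \emph{On parameters of Hecke algebras for
$p$-adic groups}, arXiv:2505.16040.

\bibitem[P1]{Types} \emph{Types for reductive $p$-adic groups}, preprint,
arXiv:2612.43284.

\bibitem[P2]{Hecke} \emph{Hecke algebras of types}, preprint,
arXiv:2612.44420.

\bibitem[Ro]{Ro} A.~Roche, \emph{Parabolic induction and the Bernstein
decomposition}, Compositio Math. \textbf{134} (2002).

\bibitem[RS]{RS} J.~P. Rossetti and A.~Szczepa\'nski, \emph{Generalized
Hantzsche--Wendt flat manifolds}, Rev. Mat. Iberoamericana \textbf{21}
(2005).

\bibitem[Sa]{Sa} D.~J. Saltman, \emph{Multiplicative field invariants and
the Brauer group}, J. Algebra \textbf{133} (1990).

\bibitem[Si]{Si} A.~J. Silberger, \emph{Isogeny restrictions of irreducible
admissible representations are finite direct sums of irreducible admissible
representations}, Proc. Amer. Math. Soc. \textbf{73} (1979).

\bibitem[So]{So} M.~Solleveld, \emph{On principal series representations of
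quasi-split reductive $p$-adic groups}, arXiv:2304.06418.

\end{thebibliography}
\end{document}
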